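# A short proof of Wulcan's theorem on weighted Bochner–Martinelli residue currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Wulcan's theorem on the non-vanishing entries and the annihilator of a weighted Bochner–Martinelli residue current. The lower bound for the annihilator and its strictness both follow from the Cauchy–Schwarz inequality. The upper bound and its equality case both follow from Stokes' theorem and the expansion of one determinant. The argument also gives a stronger lower bound.

## 1. The theorem

Let $(\mathcal O,\mathfrak m)$ be the local ring of holomorphic germs at $0\in\mathbb C^n$. Let $f_1,\dots,f_m\in\mathcal O$ have common zero set $\{0\}$, and let $p_1,\dots,p_m$ be positive integers. Put
$$
g_j=f_j^{p_j},\qquad s_j=f_j^{p_j-1}\bar g_j,\qquad G=\sum_j|g_j|^2=\sum_j f_js_j .
$$
Let $\mathfrak a=(f_1,\dots,f_m)$ and $\mathfrak b=(g_1,\dots,g_m)$. The integral closure $\overline{\mathfrak b^n}$ consists of the germs $h$ with $|h|^2\le CG^n$ near $0$.

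For a multi-index $I=(i_1,\dots,i_n)$, increasing unless stated otherwise, write $f_I=(f_{i_1},\dots,f_{i_n})$, and similarly for other tuples. Put $w_I=\prod_{i\in I}f_i^{p_i-1}$. For an $n$-tuple $h$ of functions, write
$$
dh=dh_1\wedge\dots\wedge dh_n,\qquad \omega(h)=\sum_{\ell=1}^n(-1)^{\ell-1}h_\ell\bigwedge_{q\ne\ell}dh_q .
$$
We use the elementary identities
$$
d\omega(h)=n\,dh,\qquad dh_k\wedge\omega(h)=h_k\,dh,\qquad \omega(\mu h)=\mu^n\omega(h), \tag{1}
$$
where $\mu$ is a scalar function.

The *weighted Bochner–Martinelli current* $R=R^p(f)$ of Berenstein and Yger [BY] has entries
$$
R_I=c_n\,w_I\,\bar\partial G^\lambda\wedge\frac{\overline{\omega(g_I)}}{G^n}\bigg|_{\lambda=0},
\qquad c_n=(-1)^{n(n-1)/2}(n-1)!,
$$
see [W, (1.1)–(1.2)]. Here $|_{\lambda=0}$ denotes the value at $0$ of the continuation from $\operatorname{Re}\lambda\gg0$. Away from the origin the form is $\lambda$ times an entire function of $\lambda$, so $R_I$ is supported at the origin. Put
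$$\operatorname{ann}R=\{h\in\mathcal O: hR_I=0\text{ for all }I\}.$$

Let $\pi:X\to(\mathbb C^n,0)$ be a log resolution of $\mathfrak b$. We omit $\pi^*$ from the notation. In suitable local coordinates $\sigma$ on $X$,
$$
g=\mu g',\qquad \mu=\sigma_1^{a_1}\cdots\sigma_n^{a_n}, \tag{2}
$$
where $g'$ is a holomorphic $m$-tuple without common zeros. The irreducible components $E$ of $\pi^{-1}(0)$ are locally the hyperplanes $\{\sigma_k=0\}$ with $a_k>0$.

As in [JW, W], $I$ is *essential for $E$* if $g'_I$ does not vanish identically on $E$ and $[g'_I]:E\dashrightarrow\mathbb P^{n-1}$ is dominant, that is, has generic rank $n-1$. It is *$p$-essential* if it is essential for some $E$. Set
$$
L=\bigcap_{I\ p\text{-essential}}\big(\overline{\mathfrak b^n}:w_I\big).
$$

**Theorem** (Wulcan [W, Theorem A]).

1. $R_I\ne0$ if and only if $I$ is $p$-essential.
2. $L\subseteq\operatorname{ann}R$, and the inclusion is strict if $n\ge2$.
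3. $\operatorname{ann}R\subseteq\mathfrak a$. If equality holds, then $\mathfrak a$ is generated by $n$ elements.

### Previous work

For $p=(1,\dots,1)$, the inclusion in part 2 is due to Passare, Tsikh and Yger [PTY], the inclusion in part 3 to Andersson [A], and the rest to Jonsson and Wulcan [JW]. For general $p$, the inclusion in part 2 is due to Berenstein and Yger [BY].

The only proof of the full theorem that I know is that of [W]. Besides [BY], it has four ingredients.

- Part 1 is deduced from [JW, Theorem B and Lemma 4.3]. Their proofs use restrictions of pseudomeromorphic currents [AW] and the standard extension property.
- Strictness uses a decomposition of the current along Rees divisors, an essential index maximizing $\sum_{i\in I}1/p_i$, and estimates for orders of vanishing of Jacobians.
- The inclusion in part 3 uses Andersson's currents on the Koszul complex, and through them the solution of a chain of $\bar\partial$-equations.
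- The equality case follows [JW, §5]. It uses the theorem that the Jacobian generates the socle of a zero-dimensional complete intersection. It also uses Hickel's theorem [H] that the Jacobian of $n$ germs with a non-isolated common zero lies in their ideal. Lärkäng [L] later reproved the latter using currents attached to free resolutions.

### What is new

The proof below uses none of these results. It needs only the log resolution, which already occurs in the statement, and textbook facts: Stokes' theorem, Cauchy–Schwarz, the Nullstellensatz, and the structure of distributions supported at a point.

The new arguments are those for parts 2 and 3. In each, the refinement comes from the same computation as the inclusion. For part 2 we in fact prove the stronger statement
$$
L:\mathfrak m^{n-1}\ \subseteq\ \operatorname{ann}R. \tag{3}
$$

Several tools are borrowed, and what we need of them is proved here. Computing in the charts (2) is the method of [PTY, BY]. Detecting essential indices by $\omega(g'_I)$ and testing against a Jacobian come from [JW], so our proof of part 1 is a streamlined form of theirs. The kernel in Lemma 1 is classical when $m=n$ [BGVY]. Determinants of divided differences are standard in division formulas and duality [BGVY, BY, SS]. The $L^2$ condition in Section 4 is of the type introduced by Skoda [S].

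## 2. A second formula for the current

Throughout, $B$ is a small ball centred at $0$, on whose closure the germs in question are defined and $G\le1$. Let $J_I$ be the Jacobian determinant of $g_I$, and put
$$
M_I(\lambda)=\lambda\int_B G^{\lambda-n}|J_I|^2\,dV,\qquad 0<\lambda\le1 .
$$
The resolution is used only in the following lemma.

**Lemma 1.**

(a) $R_I=c_n\,w_I\,\lambda\,G^{\lambda-n}\,\overline{dg_I}\,\big|_{\lambda=0}$. If $I$ is not $p$-essential, then $R_I=0$.

(b) $M_I$ is bounded. If $I$ is $p$-essential, then $M_I$ is also bounded below by a positive constant.

*Proof.* Since $\pi$ is proper, and biholomorphic off a null set, we can compute all integrals on $X$. We use a partition of unity and finitely many relatively compact charts (2) with all $|\sigma_k|<1$. In such a chart put
$$
v=|g'|^2>0,\qquad \omega'=\omega(g'_I),\qquad 
\theta=\frac{d\mu}{\mu}\wedge\omega'=\sum_k a_k\frac{d\sigma_k}{\sigma_k}\wedge\omega' .
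$$
By (1), $\omega(g_I)=\mu^n\omega'$ and $dg_I=\mu^n(\theta+dg'_I)$.

The form $\theta$ has a pole along $E=\{\sigma_k=0\}$ exactly when the pullback of $\omega'$ to $E$ is not identically zero. This pullback is zero if $g'_I$ vanishes identically on $E$. Otherwise, say $g'_{i_1}\not\equiv0$ on $E$. Then (1) gives
$$
\omega'=(g'_{i_1})^n\bigwedge_{\ell\ge2}d(g'_{i_\ell}/g'_{i_1}),
$$
so the pullback is nonzero exactly when $[g'_I]$ has generic rank $n-1$ on $E$. Thus **$\theta$ has a pole along $E$ if and only if $I$ is essential for $E$.**

(a) The distribution $T_\lambda=|\mu|^{2\lambda}/\mu^n$ continues meromorphically to a half-plane $\operatorname{Re}\lambda>-\varepsilon$, with no pole at $0$. To see this, use in each variable dividing $\mu$ the identity
$$
\frac{|\sigma|^{2a\lambda}}{\sigma^{b}}=\frac{1}{(a\lambda-1)\cdots(a\lambda-b+1)}\,\partial_\sigma^{\,b-1}\frac{|\sigma|^{2a\lambda}}{\sigma},
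$$
and note that $|\sigma|^{2a\lambda}/\sigma$ is locally integrable for $\operatorname{Re}\lambda>-1/(2a)$. Since $G=|\mu|^2v$,
$$
\begin{aligned}
\bar\partial G^\lambda\wedge\overline{\omega(g_I)}/G^n&=\lambda T_\lambda\, v^{\lambda-n}\big(\bar\theta+\bar\partial\log v\wedge\overline{\omega'}\big),\\
\lambda\, G^{\lambda-n}\,\overline{dg_I}&=\lambda T_\lambda\, v^{\lambda-n}\big(\bar\theta+\overline{dg'_I}\big).
\end{aligned}
$$
The common first term equals $v^{\lambda-n}\bar\partial T_\lambda\wedge\overline{\omega'}$, so it is regular at $\lambda=0$. Each second term is $\lambda T_\lambda$ times a smooth form that is entire in $\lambda$, so it vanishes at $\lambda=0$. This proves the formula. If $I$ is not $p$-essential, then $\theta$ is holomorphic in every chart, and the first term vanishes at $0$ for the same reason.

(b) In the chart, the measure $G^{\lambda-n}|J_I|^2dV$ has density
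$$|\mu|^{2\lambda}\,v^{\lambda-n}\,|\theta+dg'_I|^2,$$
where we identify an $(n,0)$-form with its coefficient. This is at most $C\big(1+\sum_{a_k>0}|\sigma_k|^{2a_k\lambda-2}\big)$. If $\theta$ has a pole along $\{\sigma_k=0\}$, the density is at least $c|\sigma_k|^{2a_k\lambda-2}$ near a general point of that hyperplane. The constants $c,C>0$ do not depend on $\lambda\in(0,1]$. Both claims now follow from
$$
\lambda\int_{|\sigma|<r}|\sigma|^{2a\lambda-2}\,dA=\frac{\pi r^{2a\lambda}}{a}.\qquad\square
$$

## 3. The upper bound and its equality case

For any $n$-tuple $I$ of indices in $\{1,\dots,m\}$, not necessarily increasing, and $h\in\mathcal O$, put
$$
\rho_I(h)=\lambda\int_B h\,G^{\lambda-n}\,ds_I\wedge dz\,\Big|_{\lambda=0}.
$$
This is alternating in $I$. Inserting a cutoff function $\chi$ equal to $1$ near $0$ changes the expression by $\lambda$ times an entire function. Also $ds_I\wedge dz=w_I\,\overline{dg_I}\wedge dz$. So for increasing $I$, Lemma 1(a) gives
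$$c_n\,\rho_I(h)=\langle R_I,\chi h\,dz\rangle .$$
Hence $\rho_I$ vanishes on the ideal $\operatorname{ann}R$. Since $R_I$ is supported at $0$, $\rho_I(h)$ is a fixed finite linear combination of the Taylor coefficients of $h$.

**Lemma 2.**

(a) $\sum_{j=1}^m\rho_{(j,K)}(f_jh)=0$ for every $(n-1)$-tuple $K$ and every $h\in\mathcal O$.

(b) Suppose $f_j=\sum_kA_{jk}z_k$ with $A_{jk}\in\mathcal O$. Let $A_I$ be the square matrix formed by the rows indexed by $I$. Then $\sum_I\rho_I(\det A_I)\ne0$.

*Proof.* In both parts we apply Stokes' theorem for $\operatorname{Re}\lambda\gg0$. The resulting boundary integrals are entire in $\lambda$.

(a) We have $\sum_jf_j\,ds_j\wedge dz=dG\wedge dz$. So the sum is the value at $\lambda=0$ of
$$
\lambda\int_BhG^{\lambda-n}dG\wedge ds_K\wedge dz=\frac{\lambda}{\lambda-n+1}\int_{\partial B}hG^{\lambda-n+1}ds_K\wedge dz .
$$
This value is $0$ if $n\ge2$. If $n=1$, it is $\int_{\partial B}h\,dz=0$.

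(b) This is the classical Cauchy–Fantappiè argument. Put $t_k=\sum_js_jA_{jk}$. Then
$$t\cdot z:=\sum_kt_kz_k=G,\qquad dt\wedge dz=\sum_I\det A_I\;ds_I\wedge dz .$$
By (1),
$$
d\big[(t\cdot z)^{\lambda-n}\omega(t)\wedge dz\big]=\lambda\,(t\cdot z)^{\lambda-n}dt\wedge dz . \tag{4}
$$
Therefore
$$
\sum_I\rho_I(\det A_I)=\int_{\partial B}\frac{\omega(t)\wedge dz}{(t\cdot z)^n}.
$$
The computation (4) with $\lambda=0$ also shows that the integrand is a closed form on $\{(t,z)\in\mathbb C^{2n}:t\cdot z\ne0\}$. Along the straight homotopy from $t(z)$ to $\bar z$, we have $t\cdot z>0$ on $\partial B$. So we may replace $t$ by $\bar z$. If $B$ has radius $r$, the integral becomes
$$r^{-2n}\int_{\partial B}\omega(\bar z)\wedge dz=n\,r^{-2n}\int_Bd\bar z\wedge dz\ne0.\qquad\square$$

**Proof of part 3.** Fix holomorphic germs $H_{jk}(z,y)$ with
$$
f_j(z)-f_j(y)=\sum_{k=1}^nH_{jk}(z,y)(z_k-y_k),\qquad 1\le j\le m. \tag{5}
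$$
For example, take $H_{jk}=\int_0^1(\partial_kf_j)(y+\tau(z-y))\,d\tau$. Let $\Delta_I(z,y)$ be the determinant of the rows of $H$ indexed by $I$.

We let $\rho_I$ act in the variable $z$. It then takes holomorphic germs in $(z,y)$ to holomorphic germs in $y$. Put $u_I=\rho_I(\Delta_I)\in\mathcal O$. Lemma 2(b), applied to $A=H(z,0)$, says that
$$
\sum_Iu_I\ \text{ is a unit of }\mathcal O. \tag{6}
$$

Given $\phi\in\mathcal O$, put $f_0=\phi$ and add to $H$ a row $j=0$ satisfying (5). Consider the $(n+1)\times(n+1)$ matrix with rows
$$\big(f_j(z)-f_j(y),\,H_{j1},\dots,H_{jn}\big),\qquad j=0,i_1,\dots,i_n .$$
By (5) its first column is a combination of the others, so its determinant is zero. Write $I_\ell$ for $I$ with $i_\ell$ removed. Expansion along the first column gives
$$
\big(\phi(z)-\phi(y)\big)\Delta_I=\sum_{\ell=1}^n(-1)^{\ell-1}\big(f_{i_\ell}(z)-f_{i_\ell}(y)\big)\Delta_{(0,I_\ell)} .
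$$
Apply $\rho_I$ and use $(-1)^{\ell-1}\rho_I=\rho_{(i_\ell,I_\ell)}$. We obtain, as germs in $y$,
$$
\phi\,u_I\equiv\rho_I\big(\phi(z)\Delta_I\big)-\sum_{\ell=1}^n\rho_{(i_\ell,I_\ell)}\big(f_{i_\ell}(z)\Delta_{(0,I_\ell)}\big)
\quad \bmod (f_{i_1},\dots,f_{i_n}). \tag{7}
$$

*The inclusion.* Let $\phi\in\operatorname{ann}R$. Then the first term on the right of (7) is zero. Summed over $I$, the remaining terms give
$$-\sum_K\sum_{j=1}^m\rho_{(j,K)}\big(f_j(z)\Delta_{(0,K)}\big),$$
where $K$ runs over the increasing $(n-1)$-tuples. This is zero by Lemma 2(a). Thus $\phi\sum_Iu_I\in\mathfrak a$, and $\phi\in\mathfrak a$ by (6).

*The equality case.* Suppose $\operatorname{ann}R=\mathfrak a$. By (6), we can choose $I$ such that $u_I$ is a unit. For every $\phi\in\mathfrak a$, each term on the right of (7) is zero, because $\phi$ and all the $f_j$ annihilate $R$. Hence $\phi\in(f_{i_1},\dots,f_{i_n})$. So $\mathfrak a=(f_{i_1},\dots,f_{i_n})$. $\square$

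## 4. Non-vanishing, the lower bound, and strictness

By Lemma 1(a), for $h\in\mathcal O$ and a test function $\psi$ supported in $B$,
$$
\langle hR_I,\psi\,dz\rangle=\kappa\,\lambda\int_B\psi\,h\,w_I\,\overline{J_I}\,G^{\lambda-n}\,dV\,\Big|_{\lambda=0}, \tag{8}
$$
where $\kappa\ne0$ depends only on $n$. In both applications below, Lemma 1(b) shows that the integral converges absolutely for every $\lambda>0$. It is then holomorphic for $\operatorname{Re}\lambda>0$, so the value in (8) is the ordinary limit as $\lambda\downarrow0$.

**Proof of part 1.** If $I$ is not $p$-essential, then $R_I=0$ by Lemma 1(a). Suppose $I$ is $p$-essential. Let $h$ be $p_{i_1}\cdots p_{i_n}$ times the Jacobian determinant of $f_I$, so that $hw_I=J_I$ by the chain rule. Take $\psi\ge0$ equal to $1$ on a smaller ball centred at $0$. Then (8) equals
$$\kappa\lim_{\lambda\downarrow0}\lambda\int_B\psi\,|J_I|^2G^{\lambda-n}dV.$$
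This is nonzero by Lemma 1(b) for the smaller ball. $\square$

**Proof of (3) and part 2.** Suppose that $|hw_I|^2/G^n$ is integrable on $B$. By Cauchy–Schwarz and $G\le1$,
$$
\lambda\int_B|hw_I|\,|J_I|\,G^{\lambda-n}dV\ \le\ \sqrt{\lambda\,M_I(\lambda)}\,\left(\int_B\frac{|hw_I|^2}{G^n}\,dV\right)^{1/2}.
$$
Since $M_I$ is bounded, the right side tends to $0$ as $\lambda\downarrow0$. So (8) gives
$$
|hw_I|^2/G^n\ \text{ integrable near }0\quad\Longrightarrow\quad hR_I=0. \tag{9}
$$

Now let $h\in L:\mathfrak m^{n-1}$, and let $I$ be $p$-essential. Then $z_k^{n-1}hw_I\in\overline{\mathfrak b^n}$ for every $k$, so
$$
\frac{|hw_I|^2}{G^n}\le\frac{C}{|z|^{2n-2}} .
$$
The right side is integrable near $0$ in $\mathbb C^n=\mathbb R^{2n}$, so $hR_I=0$ by (9). The other entries of $R$ are zero. This proves (3), and in particular $L\subseteq\operatorname{ann}R$.

Finally, $L$ is a proper ideal, since $L\subseteq\operatorname{ann}R\subseteq\mathfrak a$. It contains $\mathfrak b^n$, and hence a power of $\mathfrak m$. So among the monomials not in $L$ there is one of maximal degree, and this monomial lies in $L:\mathfrak m$. If $n\ge2$, it annihilates $R$ by (3). Hence $L\ne\operatorname{ann}R$. $\square$

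This completes the proof of the theorem.

**Remark.** The exponent $n-1$ in (3) cannot be increased. For $f=(z_1,\dots,z_n)$ and $p=(1,\dots,1)$ we have $L=\mathfrak m^n$ and $L:\mathfrak m^{n-1}=\mathfrak m=\operatorname{ann}R$, whereas $L:\mathfrak m^n=\mathcal O$.
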